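\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\col}{\textsc{Colouring}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\GG}{\mathcal{G}}

\title{A dichotomy for colouring $(H,\co{H})$-free graphs when $H$ is $P_4$-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanch\'e, Dabrowski, Johnson, and Paulusma determined the complexity of \col{} for $(H,\co H)$-free graphs apart from two infinite families: $H=P_3+\ell P_1$ with $\ell\ge3$, and $H=P_4+\ell P_1$ with $\ell\ge2$.

We settle the first family by giving a polynomial-time algorithm for every $\ell$. This completes the dichotomy for all $P_4$-free graphs $H$. We do not settle the second family in full, but our algorithm applies to it whenever one further graph, a half split graph of any fixed height with one added vertex, is also forbidden. The algorithm allows vertex weights written in binary, and the degree of its running time does not depend on $\ell$. In the other direction, we show that \col{} is NP-complete for $(P_5,H)$-free graphs when $\co H$ is $P_4+3P_1$, $K_3+3P_1$, or $P_3+P_2+2P_1$. This reduces the open cases for $(P_5,H)$-free graphs listed by Dabrowski and Paulusma to two one-parameter families and finitely many other graphs.

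Our starting point is the use by Beaton and Cameron (2026) of unavoidable induced subgraphs to bound the order of prime graphs. The prime graphs in our classes have unbounded order, so we extend their method to sets that are only nearly homogeneous.
\end{abstract}

\section{Introduction}\label{sec:intro}

The problem \col{} takes a graph $G$ and an integer $k$ as input and asks whether $\chi(G)\le k$. We call $G$ \emph{$(H_1,\dots,H_m)$-free} when none of $H_1,\dots,H_m$ occurs in it as an induced subgraph. Kr\'al', Kratochv\'il, Tuza, and Woeginger~\cite{KKTW} proved that \col{} is polynomial-time solvable for $H$-free graphs when $H$ is an induced subgraph of $P_4$ or $P_3+P_1$, and NP-complete for all other $H$. No such classification is known for two forbidden graphs; see the survey~\cite{GJPS}.

A natural case is that of $(H,\co H)$-free graphs. These classes are closed under complementation, so colouring them is equivalent to covering them by cliques. Blanch\'e, Dabrowski, Johnson, and Paulusma obtained the following classification.

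\begin{theorem}[\cite{BDJP}]\label{thm:BDJP}
Suppose that neither $H$ nor $\co H$ is $P_3+\ell P_1$ with $\ell\ge3$ or $P_4+\ell P_1$ with $\ell\ge2$. Then \col{} is polynomial-time solvable for $(H,\co H)$-free graphs if $H$ or $\co H$ is an induced subgraph of $K_{1,3}$, $P_5$, $P_4+P_1$, $P_3+P_2$, $P_3+2P_1$, or $P_2+\ell P_1$ for some $\ell$. Otherwise it is NP-complete.
\end{theorem}

The excluded cases are the main motivation for this paper.

\begin{problem}[\cite{BDJP}]\label{prob:main}
What is the complexity of \col{} for $(H,\co H)$-free graphs when
\begin{itemize}
\item[(a)] $H=P_3+\ell P_1$ with $\ell\ge3$, or
\item[(b)] $H=P_4+\ell P_1$ with $\ell\ge2$?
\end{itemize}
\end{problem}

Dabrowski and Paulusma~\cite{DP} studied the corresponding question for $(P_5,H)$-free graphs. Their list of open cases has many infinite families, among them $\co H=P_4+\ell P_1$, $\co H=K_3+\ell P_1$, and $\co H=P_3+P_2+\ell P_1$. The family $\co H=P_2+\ell P_1$ was shown to be polynomial-time solvable by Malyshev and Lobanova~\cite{ML}.

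Our approach comes from recent work of Beaton and Cameron~\cite{BC} on a different question, the number of $k$-vertex-critical graphs in a hereditary class. They first pass to prime graphs. They then bound the order of these graphs by eliminating each outcome of a theorem of Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS} on the unavoidable induced subgraphs of large prime graphs. In~\cite{BC} the number of colours is fixed, and in the related work of Rz\k{a}\.zewski~\cite{Rz} it is a parameter. In Problem~\ref{prob:main} it is unrestricted.

A bound on the order of prime graphs would still give a polynomial-time algorithm, but no such bound holds here. The line graph $L(K_{2,n})$ and its complement are prime for $n\ge 3$, and both lie in every class of Problem~\ref{prob:main}. Beaton and Cameron avoid these two graphs by bounding the clique number and forbidding $\co{L(K_{2,n})}$. We must work with them instead. Each side of these graphs is nearly homogeneous, and we show that a suitably chosen set of this kind can be simplified without changing the chromatic number.

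\subsection{Our contributions}

For $\ell\ge1$, let $\GG_\ell$ be the class of $(P_4+\ell P_1,\co{P_4+\ell P_1},H'_{\ell,I})$-free graphs. Here $H'_{\ell,I}$ is one of the unavoidable graphs of~\cite{CKOS}; it is defined in Section~\ref{sec:unavoidable}. Our main result (Theorem~\ref{thm:main}) is that the weighted chromatic number can be computed in polynomial time on $\GG_\ell$. It follows that, for every $\ell$, \col{} is polynomial-time solvable for
\begin{itemize}
\item $(P_3+\ell P_1,\co{P_4+\ell P_1})$-free graphs, and
\item $(P_4+\ell P_1,\co{P_3+\ell P_1})$-free graphs.
\end{itemize}
Either statement solves Problem~\ref{prob:main}(a), and we obtain a complete dichotomy for $P_4$-free $H$ (Theorem~\ref{thm:dichotomy}). We solve Problem~\ref{prob:main}(b) only for inputs that exclude $H'_{n,I}$ for some fixed $n$, and it remains open in general.

We also show that $P_4+\ell P_1$ behaves differently from $P_5$ in this setting: \col{} is NP-complete for $(P_5,\co{P_4+3P_1})$-free graphs. With two further hardness results, this leaves $\co H=P_3+\ell P_1$ and $\co H=2P_2+\ell P_1$ as the only infinite families of open cases for $(P_5,H)$-free graphs (Corollary~\ref{cor:P5}).

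\subsection{Outline}

Section~\ref{sec:prelims} contains notation and standard tools. In Section~\ref{sec:unavoidable} we find nearly homogeneous sets in the large prime graphs of $\GG_\ell$. Section~\ref{sec:algorithm} turns these sets into two reductions and proves the main result. The hardness results are in Section~\ref{sec:P5}, and Section~\ref{sec:conclusion} describes what is left open.

\section{Preliminaries}\label{sec:prelims}

The disjoint union of $G$ and $H$ is $G+H$, and $u\sim v$ means that $u$ and $v$ are adjacent. The open and closed neighbourhoods of $v$ are $N(v)$ and $N[v]$. A \emph{non-neighbour} of $v$ is a vertex outside $N[v]$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none are. A set $A$ is \emph{homogeneous} if each vertex outside it is complete or anticomplete to it. A graph $G$ is \emph{prime} if it has no homogeneous set $A$ with $1<|A|<|V(G)|$.

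A \emph{weighted graph} has a positive integer $w(v)$ on each vertex, and $w(A)$ is the total weight of a set $A$. A \emph{$k$-colouring} of a weighted graph is a list of $k$ stable sets, called \emph{classes}, such that each vertex $v$ lies in exactly $w(v)$ of them. Classes may be empty or repeated. The least possible $k$ is $\chi_w(G)$. A \emph{cover} is defined in the same way with cliques, so the covers of $\co G$ are the colourings of $G$.

\begin{lemma}[see~\cite{HL}]\label{lem:module}
Replacing a nonempty homogeneous set $A$ of a weighted graph $G$ by one of its vertices, with weight $\chi_w(G[A])$, does not change the weighted chromatic number.
\end{lemma}

A $P_4$-free graph on at least two vertices is disconnected or has a disconnected complement~\cite{CLS}. Hence it is perfect, and its weighted chromatic number, an optimal unweighted colouring, and a maximum clique can all be computed in polynomial time. If it is connected, then it has an edge whose ends dominate it.

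The next lemma is an algorithmic form of a standard argument; compare Gy\'arf\'as~\cite{Gy}. Fix $\ell\ge 1$, and put $g(0)=0$ and $g(a)=a+\ell g(a-1)$.

\begin{lemma}\label{lem:chi}
Given a $(P_4+\ell P_1)$-free graph and an integer $a\ge0$, we can find in polynomial time either a clique of size $a+1$ or a partition of the vertices into at most $g(a)$ stable sets.
\end{lemma}
\begin{proof}
The case $a=0$ is trivial. For $a\ge1$, greedily choose a stable set $S$, stopping when it is maximal or has size $\ell$. The vertices with no neighbour in $S$ induce a $P_4$-free graph. In it we find either a clique of size $a+1$ or a partition into at most $a$ stable sets. Partition the other vertices into at most $\ell$ sets, each complete to a vertex of $S$, and apply induction to each of them with $a-1$.
\end{proof}

\section{Unavoidable structure in large prime graphs}\label{sec:unavoidable}

We need the following objects. All but the first are taken from~\cite{CKOS}.
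\begin{itemize}
\item A \emph{ladder} of height $n$ consists of vertices $a_1,\dots,a_n$ and $b_1,\dots,b_n$ with $a_i\sim b_j$ exactly when $i\ge j$. A vertex may occur in both lists, and adjacency within a list is unrestricted.
\item A ladder with disjoint lists induces a \emph{half-graph} if both lists are stable. It induces a \emph{half split graph} if the $a_i$ form a stable set and the $b_i$ form a clique.
\item Add one vertex $z$ to the half split graph of height $n$. The result is $H'_{n,I}$ if $N(z)=\{a_1,\dots,a_n\}$, and it is $H^*_n$ if $N(z)=\{a_n\}$.
\item A \emph{thin spider} with $n$ legs consists of a clique and a stable set, both of size $n$, joined by a perfect matching. Its complement is a \emph{thick spider}.
\item A \emph{chain} of length $n$ is a sequence of distinct vertices $v_0,\dots,v_n$ in which each $v_i$ with $i\ge1$ has $v_{i-1}$ as its only earlier neighbour or as its only earlier non-neighbour.
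\end{itemize}
A thin spider with $\ell+2$ legs contains an induced $P_4+\ell P_1$. So no graph in $\GG_\ell$ has an induced spider of either kind with $\ell+2$ legs.

We use the following part of the theorem of Chudnovsky, Kim, Oum, and Seymour.

\begin{theorem}[{\cite[Proposition 5.1]{CKOS}}]\label{thm:CKOS}
For every $n$ there is an $N$ such that every prime graph with an induced half split graph of height $N$ contains a chain of length $n+1$ or an induced $H'_{n,I}$, $H^*_n$, or $\co{H^*_n}$.
\end{theorem}

\begin{lemma}\label{lem:ladder}
For every $\ell$ there is a $d$ such that, for every prime $G\in\GG_\ell$, neither $G$ nor $\co G$ has a ladder of height $d$.
\end{lemma}
\begin{proof}
A ladder of height $n+1$ in $\co G$ gives one of height $n$ in $G$, so it is enough to consider $G$. Suppose that $G$ has a very high ladder. The vertices within each list are distinct. By Ramsey's theorem we may pass to a high subladder whose lists are disjoint and are each a clique or a stable set. Thus $G$ contains a high half-graph, the complement of one, or a high half split graph.

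In a half-graph, the vertices $a_1,b_1,a_2,b_2$ and $b_3,\dots,b_{\ell+2}$ induce $P_4+\ell P_1$. So the third case holds, and we apply Theorem~\ref{thm:CKOS} with $n=4\ell+4$. The graph $H'_{n,I}$ contains $H'_{\ell,I}$. In $H_n^*$, the vertices $z,a_n,b_{n-1},a_{n-1}$ and $a_1,\dots,a_\ell$ induce $P_4+\ell P_1$, which excludes both $H_n^*$ and its complement.

It remains to exclude a chain $v_0,\dots,v_{n+1}$. Complementing if necessary, assume that $v_3$ is the only earlier neighbour of $v_4$. Let $u$ be the neighbour of $v_2$ in $\{v_0,v_1\}$. Then $v_4v_3v_2u$ or $v_4v_3uv_2$ is an induced $P_4$. Each of the $2\ell$ vertices $v_6,v_8,\dots,v_{4\ell+4}$ is complete or anticomplete to the union of this $P_4$ and its predecessors in this list. Some $\ell$ of them behave in the same way, giving an induced $P_4+\ell P_1$ or $\co{P_4+\ell P_1}$.
\end{proof}

Call a clique or stable set $I$ \emph{$b$-homogeneous} if every vertex of the graph has at most $b$ neighbours in $I$ or at most $b$ non-neighbours in $I$. This property passes to subsets. That graphs without high ladders have such sets is a familiar idea from model theory; see Malliaris and Shelah~\cite{MS}, and Malliaris and Terry~\cite{MT} for an application to prime graphs. We need a version in the style of Paris and Harrington~\cite{PH}, in which the set is large compared with the positions of its first elements.

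\begin{lemma}\label{lem:ramsey}
For all positive integers $d,u$ and every function $f:\mathbb N\to\mathbb N$, there is an $N$ with the following property. If $v_1,\dots,v_N$ are distinct vertices of a graph with no ladder of height $d$, then there are indices $i_1<\dots<i_m$ with $m\ge u$ and $m\ge f(i_u)$ such that $\{v_{i_1},\dots,v_{i_m}\}$ is a $2d$-homogeneous clique or stable set.
\end{lemma}
\begin{proof}
Colour each pair of indices by adjacency. Colour each increasing $2d$-tuple by two bits: whether some vertex of the graph is adjacent to exactly its first $d$ vertices, and whether some vertex is adjacent to exactly its last $d$ vertices. For $N$ large there is an index set $i_1<\dots<i_m$, monochromatic in both colourings, with $m\ge\max\{u,3d,f(i_u)\}$. Otherwise K\"onig's lemma would give two such colourings on $\mathbb N$ with no such set. But by the infinite Ramsey theorem there is an infinite monochromatic set, and a long initial segment of it qualifies.

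Write $x_j=v_{i_j}$. These vertices form a clique or a stable set. Suppose that some vertex has more than $2d$ neighbours and more than $2d$ non-neighbours among them. Then it has $d$ neighbours that precede $d$ non-neighbours, or the reverse; by symmetry assume the former. By monochromaticity, for each $j\in\{1,\dots,d\}$ some vertex $a_j$ is adjacent to exactly the first $d$ of $x_{j+1},\dots,x_{j+2d}$. For $1\le i\le d$ we then have $a_j\sim x_{d+i}$ exactly when $j\ge i$. This is a ladder of height $d$, a contradiction.
\end{proof}

Let $I$ be $b$-homogeneous and let $v\notin I$. The \emph{exceptions} of $v$ are its neighbours in $I$ if there are at most $b$ of them, and its non-neighbours in $I$ otherwise.

\begin{lemma}\label{lem:exceptions}
Let $G\in\GG_\ell$, and let $I$ and $T$ be disjoint sets of vertices, one a clique and the other a stable set. If $I$ is $b$-homogeneous, then at most $2(\ell+1)b$ vertices of $I$ are exceptions of vertices in $T$.
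\end{lemma}
\begin{proof}
Choose a minimal $T'\subseteq T$ with the same union of exceptions as $T$. Each vertex of $T'$ has an exception shared with no other vertex of $T'$. Suppose that $|T'|\ge2\ell+3$. Then $\ell+2$ of its vertices are all adjacent, or all nonadjacent, to their private exceptions. Together with these exceptions they induce a spider with $\ell+2$ legs, which is impossible. So $|T'|\le2(\ell+1)$, and each vertex of $T'$ has at most $b$ exceptions.
\end{proof}

We now grow a nearly homogeneous stable set into a family of components. If $\mu$ is a positive weighting of $I$, we write $\mu(X)$ for the total weight of $X\cap I$. Call $(I,\mu,b)$ \emph{good} if $I$ is stable, $b>0$, $\mu(I)\ge(\ell+4)b$, and every vertex $v$ satisfies
\begin{equation}\label{eq:good}
\mu(N[v])\le b\qquad\text{or}\qquad\mu(I\setminus N(v))\le b .
\end{equation}

\begin{lemma}\label{lem:grow}
Let $(I,\mu,b)$ be good in a $(P_4+\ell P_1)$-free graph $J$. Let $Y$ be the set of vertices $v$ with $\mu(I\setminus N(v))\le b$, and let $X_1,\dots,X_m$ be the vertex sets of the components of $J-Y$ that meet $I$. Then $I\cap Y=\emptyset$, and the following hold.
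\begin{itemize}
\item[(a)] $J-Y$ is $P_4$-free.
\item[(b)] $\mu(X_i)\le2b$ for every $i$.
\item[(c)] For every $y\in Y$, the sets $X_i$ to which $y$ is not complete have total $\mu$-weight at most $2(\ell+1)b$.
\end{itemize}
\end{lemma}
\begin{proof}
As $I$ is stable and $\mu(I)>b$, no vertex of $I$ is in $Y$. So each vertex of $I$ has $\mu$-weight at most $b$. The closed neighbourhoods of four vertices outside $Y$ miss a part of $I$ of $\mu$-weight at least $\ell b$, and hence miss at least $\ell$ vertices of $I$. This proves (a). Each $X_i$ is therefore dominated by at most two of its vertices, which gives (b).

Let $y\in Y$. If $y$ is complete or anticomplete to every $X_i$, then the total in (c) is at most $b$. Otherwise some $X_i$ contains an edge $xx'$ with $y\sim x$ and $y\nsim x'$. Since $\mu(N(y))>2b$, the vertex $y$ has a neighbour $x''$ in some $X_j$ with $j\ne i$. Now $x'xyx''$ is an induced $P_4$, so at most $\ell-1$ of the remaining sets contain a non-neighbour of $y$. Thus $y$ is complete to all but at most $\ell+1$ of the sets, and (c) follows from (b).
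\end{proof}

\section{Colouring the graphs in $\GG_\ell$}\label{sec:algorithm}

Throughout this section, $\ell$ is fixed and $d$ is given by Lemma~\ref{lem:ladder}. We put $r=4(\ell+1)d$. A \emph{reduction} of a weighted graph $G\in\GG_\ell$ is a weighted graph in $\GG_\ell$ with fewer vertices and the same weighted chromatic number.

Our first reduction applies when there is a large stable set. It is an approximate form of a lemma from~\cite{CGHS}, also used in~\cite{BC}: a set $X$ is redundant if it is anticomplete to a set that is complete to $N(X)$ and needs at least as many colours as $X$.

\begin{lemma}\label{lem:delete}
There is an integer $a$, depending only on $\ell$, with the following property. Given a prime weighted graph $G\in\GG_\ell$ and a stable set of size $a+1$, we can find a reduction of $G$ in polynomial time.
\end{lemma}
\begin{proof}
Put $b=2d$, so that $r=2(\ell+1)b$. By Lemma~\ref{lem:ramsey}, the given set contains a $b$-homogeneous subset $I$, which is as large as we wish if $a$ is large enough. We find $I$ by trying all subsets. Apply Lemma~\ref{lem:grow} to $G$ with $\mu\equiv1$. We obtain $Y$ and $X_1,\dots,X_m$, where $m\ge|I|/(2b)$ and each vertex of $Y$ is complete to all but at most $r$ of the $X_i$. The graphs $G[X_i]$ are $P_4$-free, so we can compute their weighted chromatic numbers. Let $X_1$ have the smallest. We claim that $G-X_1$ is a reduction.

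Call a class \emph{free} if it is disjoint from $Y$. Choose an optimal colouring of $G-X_1$ with as many free classes as possible. If at least $\chi_w(G[X_1])$ classes are free, we can colour $X_1$ with them and are done. Suppose not. Then each of $X_2,\dots,X_m$ meets a class that is not free, and such a class meets at most $r$ of these sets. So there are $n\ge(m-1)/r$ different members $K_1,\dots,K_n$ of the colouring, with vertices $y_j\in K_j\cap Y$ and $p_j\in K_j$, such that the $p_j$ lie in different sets $X_i$. In particular, the $p_j$ form a stable set.

We will recolour these classes so that one of them becomes free, which contradicts the choice of the colouring. Along the way we pass to a subsequence of the classes a bounded number of times, keeping the name $n$ for its length. By taking $a$ large, we may assume that $n$ always exceeds any given function of $\ell$.

Each $y_j$ has at most $r$ non-neighbours among the $p_i$. So we may assume that $y_j\sim p_i$ whenever $i\ne j$, and in particular that the $y_j$ are distinct. By Lemma~\ref{lem:ramsey}, we may assume that $P=\{p_1,\dots,p_n\}$ and $Q=\{y_1,\dots,y_n\}$ are $b$-homogeneous. The set $Q$ is stable, since otherwise $P\cup Q$ induces a thick spider.

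Call a vertex of $K_1\cup\dots\cup K_n$ \emph{dense} if it has at most $b$ non-neighbours in $P$ or at most $b$ non-neighbours in $Q$. Call it \emph{sparse} otherwise. These labels are kept when we pass to further subsequences. The vertices of $P$ are dense. So is each vertex of $Y$ in these classes, as it has at least $n-r>b$ neighbours in $P$.

\medskip
\noindent\emph{Claim 1: Each $K_j$ has fewer than $\ell$ sparse vertices.}

A sparse vertex has at most $2b$ neighbours in $P\cup Q$. Given $\ell$ sparse vertices in one class, choose three indices $i,i',i''$ whose vertices in $P\cup Q$ are adjacent to none of them. With the path $p_iy_{i'}p_{i''}y_i$, they induce $P_4+\ell P_1$, a contradiction.

\medskip
\noindent\emph{Claim 2: Each dense vertex lies in at most $b$ of the $K_j$, and the dense vertices can be partitioned into at most $g(2r)$ stable sets.}

Let $v$ have at most $b$ non-neighbours in $P$. Then $v\notin P$, and $p_j$ is an exception of $v$ whenever $v\in K_j$. So $v$ lies in at most $b$ of the classes. Adjacent vertices share no class, so by Lemma~\ref{lem:exceptions} a clique of such vertices has size at most $r$. The same holds with $Q$ in place of $P$. Hence a clique of dense vertices has size at most $2r$, and Lemma~\ref{lem:chi} gives the partition.

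\medskip
By Claim 1, we may assume that each $K_j$ has the same number $t<\ell$ of sparse vertices, say $z_j^1,\dots,z_j^t$. Call $(z_1^s,\dots,z_n^s)$ a \emph{column}. By the pigeonhole principle and Lemma~\ref{lem:ramsey}, we may assume that each column is constant, or consists of distinct vertices forming a $b$-homogeneous clique or stable set. The vertex of a constant column occurs in no other column, and any other vertex occurs at most once in each column. So we may also assume that the columns are pairwise disjoint.

Let $U$ consist of the dense vertices and the vertices of the nonconstant stable columns. By Claim 2, $U$ can be partitioned into at most $c_0=g(2r)+\ell$ stable sets. Apply Lemma~\ref{lem:exceptions} to each of these sets and each clique column, and discard every index at which an exception occurs. We lose at most $c_0r\ell$ indices. Let $W$ be the union of the remaining classes, and replace $U$ by $U\cap W$.

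Each vertex of $U$ is now complete or anticomplete to each clique column and each constant column. It shares a class with some vertex of that column, so it is anticomplete. Thus $U$ is anticomplete to $W\setminus U$.

Remove the vertices of $U$ from $K_1,\dots,K_n$. Each of them occurred in at most $b$ of these classes. So we can restore all their occurrences by adding a stable subset of $U$ to each of $K_1,\dots,K_{bc_0}$, and the classes remain stable. Since $n>bc_0$ and $Y\cap W\subseteq U$, the class $K_n$ has become free. No class that was already free has changed, so we have the desired contradiction.
\end{proof}

When all stable sets of $G$ are small, we work with covers of $J=\co G$. Here we merge two of the components from Lemma~\ref{lem:grow}. The weights now matter, since a few heavy vertices can obstruct the merge. List the vertices as $v_1,v_2,\dots$ in order of nonincreasing weight, and put $W_R=\sum_{i>R}w(v_i)$.

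\begin{lemma}\label{lem:merge}
Let $G\in\GG_\ell$ be weighted, let $J=\co G$, and let $h\ge\max\{\omega(J),2\ell+4\}$. Let $(I,\mu,b)$ be good in $J$, and put $\beta=2(\ell+1)b$. Suppose that an integer $R\ge0$ satisfies
\begin{itemize}
\item[(i)] $\mu(I)\ge2(R+1)\beta$, and
\item[(ii)] $w(I\setminus B)>4\beta W_R/\mu(I)$ for every $B\subseteq I$ with $\mu(B)\le(h+2)\beta$.
\end{itemize}
Given these data, we can find a reduction of $G$ in polynomial time.
\end{lemma}
\begin{proof}
All adjacencies below refer to $J$. Take $Y$ and $X_1,\dots,X_m$ from Lemma~\ref{lem:grow}. For $v\in Y$, let $B(v)$ consist of the vertices of $I$ in those sets $X_i$ to which $v$ is not complete. For $v\notin Y$, let $B(v)$ consist of the vertices of $I$ in the component of $J-Y$ that contains $v$. In both cases $\mu(B(v))\le\beta$. For $x\in I$, let $D(x)=\{y\in Y:x\in B(y)\}$. This is the set of vertices of $Y$ that are not complete to the component of $x$.

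For any vertex $x'$, put
\[
I'=I\setminus\bigl(B(x')\cup B(v_1)\cup\dots\cup B(v_R)\bigr).
\]
By (i), $\mu(I')\ge\mu(I)/2$. No set $D(x)$ with $x\in I'$ contains any of $v_1,\dots,v_R$, so
\[
\sum_{x\in I'}\mu(x)\,w(D(x))\le\sum_{i>R}w(v_i)\,\mu(B(v_i))\le\beta W_R .
\]
Hence some $x\in I'$ has $w(D(x))\le2\beta W_R/\mu(I)$. Choose $x_1$ in this way with $x'$ arbitrary, and then choose $x_2$ with $x'=x_1$. These vertices lie in different components, say $X_1$ and $X_2$. Put $A=X_1\cup X_2$ and $D=D(x_1)\cup D(x_2)$. Then $Y\setminus D$ is complete to $A$, and $w(D)\le4\beta W_R/\mu(I)$.

For a set $T$ of at most $h$ vertices, let $I_T$ be obtained from $I$ by deleting $B(v)$ for all $v\in T\cup\{x_1,x_2\}$. By (ii),
\begin{equation}\label{eq:room}
w(I_T)>w(D).
\end{equation}
Each vertex of $I_T$ lies in a set $X_i$ with $i\ge3$ that is disjoint from $T$, complete to $T\cap Y$, and anticomplete to $T\setminus Y$.

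Let $J^+$ be obtained from $J$ by making $A$ complete to $Y$. Every cover of $J$ is a cover of $J^+$. Conversely, take a smallest cover of $J^+$ in which as few members as possible fail to be cliques of $J$. Suppose that some member $K$ fails. Then $K$ meets $A$, so $K\subseteq A\cup Y$. The set $T=K\cap Y$ is a clique of $J$, so $|T|\le h$. Since $I_T$ is stable, exactly $w(I_T)$ members of the cover meet it. At most $w(D)$ members meet $D$. By \eqref{eq:room}, some member $K'$ meets $I_T$ and avoids $D$. Then $K'\subseteq X_i\cup Y$ for some $i\ge3$ with $X_i$ complete to $T$. Replace $K$ and $K'$ by
\[
(K\cap A)\cup(K'\cap Y)\qquad\text{and}\qquad(K'\cap X_i)\cup T .
\]
Both sets are cliques of $J$, contrary to the choice of the cover. Therefore $\chi_w(\co{J^+})=\chi_w(G)$.

The set $A$ is homogeneous in $J^+$. Let $J^*$ be obtained from $J^+$ by replacing $A$ with one vertex $x^*$, with neighbourhood $Y$ and weight $\chi_w(G[A])$. We can compute this weight because $G[A]$ is $P_4$-free. The graph $J^*$ has fewer vertices than $J$, and $\chi_w(\co{J^*})=\chi_w(G)$ by Lemma~\ref{lem:module}.

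Finally, let $T$ be any set of at most $h$ vertices of $J^*-x^*$. By \eqref{eq:room} there is an $x\in I_T$, and $J^*[T\cup\{x^*\}]$ is isomorphic to $J[T\cup\{x\}]$. The three graphs defining $\GG_\ell$ have at most $h$ vertices, so $\co{J^*}\in\GG_\ell$.
\end{proof}

To supply the data for Lemma~\ref{lem:merge}, we use a theorem of Hodges. Below, $\sigma$ and $\tau$ are binary strings, and vertices need not be distinct.

\begin{theorem}[\cite{Ho}]\label{thm:hodges}
For every $d$ there is a $t$ with the following property. Suppose that a graph has vertices $u_\sigma$ for $|\sigma|<t$ and $x_\tau$ for $|\tau|=t$, where $u_\sigma\sim x_\tau$ if $\tau$ begins with $\sigma1$, and $u_\sigma\nsim x_\tau$ if $\tau$ begins with $\sigma0$. Then it has a ladder of height $d$.
\end{theorem}

The splitting argument in Case 1 of the next proof is the one used by Malliaris and Shelah~\cite{MS} in their regularity lemma for stable graphs.

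\begin{lemma}\label{lem:find}
For every $c$ there is an $N$ with the following property. Given a prime weighted graph $G\in\GG_\ell$ on at least $N$ vertices, and a partition of $V(G)$ into at most $c$ cliques, we can find a reduction of $G$ in polynomial time.
\end{lemma}
\begin{proof}
We work in $J=\co G$, which has no ladder of height $d$ and is partitioned into at most $c$ stable sets. Put $h=\max\{c,2\ell+4\}$, and take $t$ from Theorem~\ref{thm:hodges}. For each $R\ge0$, define
\[
M=16(\ell+1)(R+h+2),\qquad\delta_0=1/c,\qquad\delta_{j+1}=\delta_j^2/M,\qquad\eta(R)=\delta_t .
\]
Let $N$ be given by Lemma~\ref{lem:ramsey} for
\[
u=(h+2)r+1\qquad\text{and}\qquad f(R+1)=\max\{2(R+1)r,\lceil4r/\eta(R)\rceil\}.
\]
It suffices to find data satisfying the hypotheses of Lemma~\ref{lem:merge}. Note that condition (i) there implies the requirement $\mu(I)\ge(\ell+4)b$ for a good triple.

\medskip
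\noindent\textit{Case 1:} $w(v_{R+1})\le\eta(R)W_R$ for some $R<N$.

Fix this $R$, and let $\mu=w$. We build stable sets $I_\sigma\subseteq\{v_i:i>R\}$ with $w(I_\sigma)\ge\delta_{|\sigma|}W_R$. For the empty string, restrict the given stable sets to $\{v_i:i>R\}$ and take the heaviest.

Let $|\sigma|=j<t$, and put $b=\delta_{j+1}W_R$. Suppose that some vertex $u_\sigma$ violates \eqref{eq:good} for $I_\sigma$. Every vertex of the stable set $I_\sigma$ has weight at most $\eta(R)W_R\le b$, so $u_\sigma\notin I_\sigma$. Hence $I_{\sigma1}=I_\sigma\cap N(u_\sigma)$ and $I_{\sigma0}=I_\sigma\setminus N(u_\sigma)$ both have weight greater than $b$.

If this happened for every $\sigma$ of length less than $t$, then choosing $x_\tau\in I_\tau$ would contradict Theorem~\ref{thm:hodges}. So after fewer than $2^t$ steps we find a stable set $I$ and a number $\delta=\delta_j\le1$ such that $w(I)\ge\delta W_R$, and \eqref{eq:good} holds with $b=\delta^2W_R/M$. Here
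\[
\beta=\frac{\delta^2W_R}{8(R+h+2)} .
\]
Thus $2(R+1)\beta\le\delta W_R\le w(I)$, which is (i). If $w(B)\le(h+2)\beta$, then
\[
w(I\setminus B)\ge\tfrac78\,\delta W_R>\frac{4\beta}{\delta}\ge\frac{4\beta W_R}{w(I)},
\]
which is (ii).

\medskip
\noindent\textit{Case 2:} $w(v_{R+1})>\eta(R)W_R$ for every $R<N$.

By trying all subsets of $\{v_1,\dots,v_N\}$, we find a set $I=\{v_{i_1},\dots,v_{i_m}\}$ as in Lemma~\ref{lem:ramsey}. It is stable in $J$, since $m\ge u>c$. Put $\mu\equiv1$, $b=2d$, and $R=i_u-1$. Then \eqref{eq:good} holds, $\beta=r$, and (i) follows from $m\ge f(R+1)$. A set $B$ of size at most $(h+2)r$ omits one of $v_{i_1},\dots,v_{i_u}$. Therefore
\[
w(I\setminus B)\ge w(v_{R+1})>\eta(R)W_R\ge4rW_R/m,
\]
which is (ii).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $\ell\ge1$, the weighted chromatic number of a graph in $\GG_\ell$, with weights written in binary, can be computed in polynomial time. The degree of the polynomial is independent of $\ell$.
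\end{theorem}
\begin{proof}
Take $a$ from Lemma~\ref{lem:delete}, and take $N$ from Lemma~\ref{lem:find} with $c=g(a)$. Let $G\in\GG_\ell$ have $n$ vertices.

If $n<N$, then $\chi_w(G)$ is the value of an integer program with one variable for each stable set. The number of variables is bounded, so Lenstra's algorithm~\cite{Le} solves it in polynomial time.

If $n\ge N$ and $G$ is not prime, find a homogeneous set $A$ with $1<|A|<n$. Compute $\chi_w(G[A])$ recursively, apply Lemma~\ref{lem:module}, and recurse on the result. Both recursive calls are on induced subgraphs of $G$.

If $n\ge N$ and $G$ is prime, apply Lemma~\ref{lem:chi} to $\co G$. It returns a stable set of $G$ of size $a+1$, or a partition of $V(G)$ into at most $c$ cliques. Lemma~\ref{lem:delete} or Lemma~\ref{lem:find} then gives a reduction, on which we recurse.

A reduction lowers the number of vertices. A homogeneous set produces two graphs, each with at least two vertices, whose orders sum to $n+1$. So there are $O(n)$ calls in total. The total weight of a graph never exceeds that of the input. All exhaustive searches are over subsets of sets whose size depends only on $\ell$, so $\ell$ affects only the constant factor in the running time.
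\end{proof}

\begin{corollary}\label{cor:P3}
For every $\ell\ge1$, \col{} is polynomial-time solvable for $(P_3+\ell P_1,\co{P_4+\ell P_1})$-free graphs and for $(P_4+\ell P_1,\co{P_3+\ell P_1})$-free graphs. In particular, it is polynomial-time solvable for $(P_3+\ell P_1,\co{P_3+\ell P_1})$-free graphs.
\end{corollary}
\begin{proof}
In $H'_{\ell+2,I}$, the set $\{a_1,\dots,a_{\ell+2},b_{\ell+1}\}$ induces $P_3+\ell P_1$, and the set $\{b_1,\dots,b_{\ell+2},a_\ell\}$ induces its complement. So all three classes are contained in $\GG_{\ell+2}$.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $H$ be $P_4$-free. Then \col{} is polynomial-time solvable for $(H,\co H)$-free graphs if $H$ or $\co H$ is an induced subgraph of $K_{1,3}$, $P_3+P_2$, or $P_3+\ell P_1$ for some $\ell$. Otherwise it is NP-complete.
\end{theorem}
\begin{proof}
The polynomial cases follow from Theorem~\ref{thm:BDJP} and Corollary~\ref{cor:P3}. For the rest, note that $\co H$ is also $P_4$-free. Every $P_4$-free induced subgraph of $P_5$, $P_4+P_1$, or $P_2+\ell P_1$ is an induced subgraph of $P_3+P_2$ or of some $P_3+\ell'P_1$. So Theorem~\ref{thm:BDJP} gives NP-completeness in all remaining cases.
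\end{proof}

\section{Hardness for $(P_5,H)$-free graphs}\label{sec:P5}

We again work in the complement. As in~\cite{KKTW,DP}, the constraints of a hard problem are represented by the vertices of a clique. Our constraint vertices, however, have large weight and very few non-neighbours.

Let $B$ be a weighted graph with no cycle of length three or four, and let $k$ be an integer. Let $M_1,\dots,M_t$ be sets of vertices of weight one, each of size at most $k$, such that:
\begin{itemize}
\item[(B1)] every edge of $B$ can be written as $xy$ so that each $M_j$ containing $x$ also contains $y$;
\item[(B2)] every vertex of $M_j$ has at most one neighbour outside $M_j$.
\end{itemize}
Obtain $J$ from $B$ by adding a clique $\{q_1,\dots,q_t\}$, where $q_j$ has weight $k-|M_j|+1$ and its non-neighbours are exactly the vertices of $M_j$. Obtain the unweighted graph $\widehat J$ by replacing each vertex $v$ of $J$ with a stable set of $w(v)$ copies. Let $G$ be the complement of $\widehat J$.

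\begin{lemma}\label{lem:gadget}
The graph $G$ is $P_5$-free. It is $k$-colourable if and only if $B$ has a cover by $k$ cliques such that each $M_j$ contains a member of size two.
\end{lemma}
\begin{proof}
An induced $C_4$ in $J$ would contain one or two of the $q_j$. If it contains one, then the opposite vertex violates (B2). If it contains two, then the opposite edge violates (B1). So $J$ is $C_4$-free. The graph $\co{P_5}$ contains an induced $C_4$ and has no two vertices with the same neighbourhood. Hence $\widehat J$ is $\co{P_5}$-free.

The graph $G$ is $k$-colourable exactly when $J$ has a cover by $k$ cliques. A cover of $B$ by $k$ cliques extends to $J$ exactly when each $M_j$ meets at most $|M_j|-1$ of its members. This says that some member contains two vertices of $M_j$. Since $B$ is triangle-free, that member has size two.
\end{proof}

\begin{theorem}\label{thm:hard}
\col{} is NP-complete for $(P_5,\co{P_4+3P_1})$-free graphs, and for $(P_5,\co{K_3+3P_1},\co{P_3+P_2+2P_1})$-free graphs.
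\end{theorem}
\begin{proof}
For the first class we reduce from \textsc{3-Sat} with three distinct variables in each clause~\cite{GJ}. Let there be $n\ge3$ variables. Let $B$ consist of $n$ disjoint paths $x_iv_i\bar x_i$, with all weights one, and put $k=2n$. For the $j$th clause, let $M_j$ consist of its three literals and their three neighbours. Then (B1) and (B2) hold. A cover by $k$ cliques uses exactly one edge of each path, which selects a true literal. By Lemma~\ref{lem:gadget}, $G$ is $k$-colourable if and only if the formula is satisfiable.

Suppose that $\widehat J$ contains an induced $P_4+3P_1$. As $B$ is $P_4$-free, the path contains a copy $q$ of some $q_j$. No other of the seven vertices has the same neighbourhood as $q$, so the non-neighbours of $q$ among them lie in $M_j$. These include a vertex of the path and the three isolated vertices, which form a stable set of size four. But $M_j$ induces $3P_2$, a contradiction.

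For the second class we reduce from \textsc{Independent Set}~\cite{GJ}. We are given a graph $\Gamma$ on $n\ge3$ vertices and an integer $s$ with $1\le s\le n$. Let $B$ have two vertices $y,y'$ of weight $s$, joined by a path $ya_vb_vy'$ for each $v\in V(\Gamma)$. The inner vertices have weight one. Put $k=n+s$, and take the set $\{a_u,b_u,a_v,b_v\}$ as one of the $M_j$ for each edge $uv$ of $\Gamma$. Again (B1) and (B2) hold.

The total weight of $B$ is $2k$, so a cover by $k$ cliques consists of edges. It therefore uses $ya_v$ and $b_vy'$ for all $v$ in some set $S$ of size $s$, and $a_vb_v$ for all other $v$. The condition in Lemma~\ref{lem:gadget} says exactly that $S$ is stable in $\Gamma$.

Let $F$ be an induced $K_3+3P_1$ or $P_3+P_2+2P_1$ in $\widehat J$, and suppose first that it contains a copy of some $q_j$. If that copy is isolated in $F$, then the three-vertex component of $F$ lies in $M_j$. If it is not isolated, then all other components of $F$ lie in $M_j$. Both are impossible, because $M_j$ induces $2P_2$, which contains no induced $K_3$, $P_3$, or $3P_1$.

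So $F$ uses only copies of vertices of $B$, and hence $F=P_3+P_2+2P_1$. Its $P_3$ contains a copy of $y$ or of $y'$, say of $y$. The other components then use only the vertices $b_v$ and copies of $y'$. These induce a complete bipartite graph, which has no induced $P_2+P_1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:P5}
For all but finitely many graphs $H$, either \col{} is NP-complete for $(P_5,H)$-free graphs, or $\co H$ is an induced subgraph of $P_3+\ell P_1$ or $2P_2+\ell P_1$ for some $\ell$.
\end{corollary}
\begin{proof}
By a theorem of Schindl~\cite{Sc}, the problem is NP-complete if $\co H$ has a vertex of degree at least four, an induced $C_4$, or an induced $K_{1,3}$. By~\cite{DP}, it is NP-complete if $\co H$ has an induced $3P_2$. Suppose that none of these occurs. A $3P_2$-free graph of maximum degree at most three has a bounded number of edges. So, apart from finitely many graphs, $\co H=F+3P_1$ for some $F$.

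If $F$ has an induced $K_3$, $P_4$, or $P_3+P_2$, then Theorem~\ref{thm:hard} applies. Otherwise every component of $F$ is a path on at most three vertices. At most two components have an edge, and if one of them is $P_3$, it is the only one. So $\co H$ has the stated form.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have solved Problem~\ref{prob:main}(a). The complexity of \col{} for $(H,\co H)$-free graphs is therefore known unless $H$ or $\co H$ is $P_4+\ell P_1$ with $\ell\ge2$.

The exclusion of $H'_{\ell,I}$ is needed only for Lemma~\ref{lem:ladder}, but that lemma fails without it. Indeed, $H'_{n,I}$ is prime for $n\ge3$, is $(P_4+2P_1,\co{P_4+2P_1})$-free, and has a ladder of height $n$. By the proof of Theorem~\ref{thm:main}, Problem~\ref{prob:main}(b) would follow from one more reduction, for prime graphs containing a large $H'_{n,I}$. We have not found such a reduction, but we expect the problem to be tractable.

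\begin{conjecture}
For every $\ell$, \col{} is polynomial-time solvable for $(P_4+\ell P_1,\co{P_4+\ell P_1})$-free graphs.
\end{conjecture}

Dabrowski and Paulusma~\cite{DP} observed that $(2P_2,H)$-free and $(P_5,H)$-free graphs had the same complexity in every case then known. Ju and Huang~\cite{JH} later proved that \col{} is polynomial-time solvable for $(2P_2,\co{P_4+\ell P_1})$-free graphs. So Theorem~\ref{thm:hard} shows that the two complexities differ for $\co H=P_4+3P_1$, unless $\mathrm P=\mathrm{NP}$. By Corollary~\ref{cor:P5}, an answer to the following problem would classify $(P_5,H)$-free graphs for all but finitely many $H$.

\begin{problem}
What is the complexity of \col{} for $(P_5,H)$-free graphs when $\co H$ is $P_3+\ell P_1$ or $2P_2+\ell P_1$ and $\ell$ is large?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BC} I. Beaton and B. Cameron. A dichotomy for the number of vertex-critical $(P_5,H)$-free graphs when $H$ is bipartite. arXiv:2608.20045, 2026.
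\bibitem{BDJP} A. Blanch\'e, K. K. Dabrowski, M. Johnson, and D. Paulusma. Hereditary graph classes: when the complexities of coloring and clique cover coincide. \emph{J. Graph Theory} 91, 2019.
\bibitem{CGHS} K. Cameron, J. Goedgebeur, S. Huang, and Y. Shi. $k$-Critical graphs in $P_5$-free graphs. \emph{Theoret. Comput. Sci.} 864, 2021.
\bibitem{CKOS} M. Chudnovsky, R. Kim, S. Oum, and P. Seymour. Unavoidable induced subgraphs in large graphs with no homogeneous sets. \emph{J. Combin. Theory Ser. B} 118, 2016. arXiv:1504.05322.
\bibitem{CLS} D. G. Corneil, H. Lerchs, and L. Stewart Burlingham. Complement reducible graphs. \emph{Discrete Appl. Math.} 3, 1981.
\bibitem{DP} K. K. Dabrowski and D. Paulusma. On colouring $(2P_2,H)$-free and $(P_5,H)$-free graphs. \emph{Inform. Process. Lett.} 134, 2018. arXiv:1712.02447.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
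\bibitem{GJPS} P. A. Golovach, M. Johnson, D. Paulusma, and J. Song. A survey on the computational complexity of coloring graphs with forbidden subgraphs. \emph{J. Graph Theory} 84, 2017.
\bibitem{Gy} A. Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19, 1987.
\bibitem{HL} C. T. Ho\`ang and D. A. Lazzarato. Polynomial-time algorithms for minimum weighted colorings of $(P_5,\co{P_5})$-free graphs and related graph classes. arXiv:1409.0893; journal version in \emph{Discrete Appl. Math.} 186, 2015.
\bibitem{Ho} W. Hodges. Encoding orders and trees in binary relations. \emph{Mathematika} 28, 1981.
\bibitem{JH} Y. Ju and S. Huang. Near optimal colourability on hereditary graph families. \emph{Theoret. Comput. Sci.}, 2024.
\bibitem{KKTW} D. Kr\'al', J. Kratochv\'il, Zs. Tuza, and G. J. Woeginger. Complexity of coloring graphs without forbidden induced subgraphs. In \emph{Proc. WG 2001}, LNCS 2204, 2001.
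\bibitem{Le} H. W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.
\bibitem{MS} M. Malliaris and S. Shelah. Regularity lemmas for stable graphs. \emph{Trans. Amer. Math. Soc.} 366, 2014.
\bibitem{MT} M. Malliaris and C. Terry. On unavoidable induced subgraphs in large prime graphs. \emph{J. Graph Theory} 88, 2018.
\bibitem{ML} D. S. Malyshev and O. O. Lobanova. The coloring problem for $\{P_5,\co{P_5}\}$-free graphs and $\{P_5,K_p-e\}$-free graphs is polynomial. arXiv:1503.02550, 2015.
\bibitem{PH} J. Paris and L. Harrington. A mathematical incompleteness in Peano arithmetic. In \emph{Handbook of Mathematical Logic}. North-Holland, 1977.
\bibitem{Rz} P. Rz\k{a}\.zewski. Parameterized complexity of $k$-Coloring in graphs with no long induced paths. arXiv:2608.17835, 2026.
\bibitem{Sc} D. Schindl. Some new hereditary classes where graph coloring remains NP-hard. \emph{Discrete Math.} 295, 2005.
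\end{thebibliography}

\end{document}
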